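# Roundoff makes every invariant measure physical for $C^1$-generic conservative diffeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a $C^1$-generic volume-preserving diffeomorphism of $\mathbb T^n$, $n\ge2$, and let $\mu$ be any $f$-invariant probability measure. We prove that, along a sequence of grids, the discretizations of $f$ have a single cycle that attracts a proportion $1-o(1)$ of the grid and equidistributes to $\mu$. This extends a theorem of Guihéneuf from homeomorphisms to diffeomorphisms, and disproves his conjecture that in the $C^1$ setting discretizations converge to the physical dynamics.

## 1. Introduction

Fix $n\ge2$. Let $\mathcal D$ be the space of Lebesgue-preserving $C^1$ diffeomorphisms of $\mathbb T^n$, with the $C^1$ topology. Put $E_N=(\frac1N\mathbb Z/\mathbb Z)^n$, and let $P_N:\mathbb T^n\to E_N$ round each coordinate to the nearest grid value, with ties rounded up. The *discretization* of $f$ is $f_N=P_N\circ f|_{E_N}$.

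Let $\mu_{N,x}$ be the uniform measure on the cycle that the $f_N$-orbit of $P_N(x)$ eventually enters. Let $\mu_N$ be the average of $\mu_{N,x}$ over $x\in E_N$. As $N\to\infty$, all limit points of these measures lie in the set $\mathcal M(f)$ of $f$-invariant probability measures.

### Previous results

The best previous results are due to Guihéneuf.

* For a generic conservative *homeomorphism*, the measures $\mu_N$ accumulate on all of $\mathcal M(f)$ [G1].
* For generic $f\in\mathcal D$ and a *Baire-generic* point $x$, the measures $\mu_{N,x}$ accumulate on all of $\mathcal M(f)$ [G2, Theorem A]. This gives no lower bound on the proportion of the grid that a cycle attracts. That paper asks for a version for Lebesgue-almost every $x$, and leaves the behaviour of $\mu_N$ open.
* For generic conservative $C^r$ diffeomorphisms, $r\ge1$, the proportion of periodic points of $f_N$ tends to $0$ [G3]. Thus the cyclic permutations of the grid on which [G1] rests cannot occur.

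The introduction of [G3] conjectures that, for generic $f\in\mathcal D$, the global dynamics of $f_N$ tends to the physical dynamics of $f$, so that $\mu_N\to\mathrm{Leb}$.

### New results

**Theorem A.** *Let $\mathcal N$ be an infinite set of positive integers. A generic $f\in\mathcal D$ has the following property. For every $\mu\in\mathcal M(f)$ there are $N_k\to\infty$ in $\mathcal N$ and cycles $\gamma_k$ of $f_{N_k}$ such that the uniform measure on $\gamma_k$ tends to $\mu$ and*
$$N_k^{-n}\,\#\{x\in E_{N_k}:\text{ the orbit of }x\text{ enters }\gamma_k\}\longrightarrow1 .$$
*Consequently:*

1. *The set of limit points of $(\mu_N)_{N\in\mathcal N}$ is exactly $\mathcal M(f)$.*
2. *For Lebesgue-almost every $x$, the set of limit points of $(\mu_{N,x})_{N\in\mathcal N}$ is exactly $\mathcal M(f)$.*

A generic $f$ has periodic orbits, so (1) disproves the conjecture of [G3]. Statement (2) answers the question of [G2]. We claim nothing for $C^r$ with $r>1$, or about the frequency of the $N_k$.

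"Almost every" cannot be improved to "every". Suppose $f(p)=p$ and $Df(p)-I$ has sup-operator norm less than $1$. Then $P_N(p)$ is fixed by $f_N$ for all large $N$. This happens on a nonempty open subset of $\mathcal D$.

The main construction also gives a $C^1$ counterpart of the Lax–Alpern cyclic approximation theorem [La, Alp].

**Theorem B.** *For $f\in\mathcal D$ and $\varepsilon>0$ there is $c>0$ such that, for every small $\tau>0$, some $g\in\mathcal D$ with $d_{C^1}(f,g)<\varepsilon$ has a $c\tau$-separated periodic orbit with at least $c\tau^{-n}$ points.*

To prove Theorem A, we take $\tau$ to be a large constant times $1/N$ and put this orbit on the grid. We cut it and lead its loose end into a prescribed cycle. We then use roundoff to merge most other grid orbits into it. The Baire scheme comes from [G1], and the idea of merging two orbits by roundoff comes from [G2]. Other borrowed ideas are credited where they are used.

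## 2. Reduction to a perturbation statement

We write $|\cdot|$ for the Euclidean norm. The letters $C_n,c_n$ denote positive constants depending only on $n$.

**Bumps.** Suppose $|y'-y|\le a\ell$ with $a\le1/4$. Then there is a smooth conservative diffeomorphism $k$, supported in $B(y,\ell)$ and equal to translation by $y'-y$ on $B(y,\ell/4)$, with
$$\|Dk-I\|\le C_na,\qquad |k-\mathrm{id}|\le C_n|y'-y|.$$
To construct it, cut off a stream function of the constant field $y'-y$ and take the time-one map.

We use the following published facts about $\mathcal D$.

* **(P1)** Generically, every periodic point is hyperbolic or, if $n=2$, elliptic with irrational angle. The perturbations used to prove this are supported near periodic orbits [Ro].
* **(P2)** A small perturbation makes $f$ affine near a given periodic orbit, with any prescribed nearby conservative derivatives along it (Franks' lemma with linearization; see [BCF]).
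* **(P3)** Generically, every ergodic measure is a limit of periodic measures (Mañé, Arnaud; see [AB, Theorem 4.5]).
* **(P4)** Generically, the transverse homoclinic points of each hyperbolic periodic orbit are dense in $\mathbb T^n$ [BC].
* **(P5)** Let $P,P'$ be hyperbolic periodic orbits. If the closures of $W^u(P)$ and $W^s(P')$ share a nonperiodic point, a small perturbation makes these manifolds intersect (Hayashi's connecting lemma; see [WX, BC]).

The next lemma is a conservative analogue of [ABC, Theorem 3.5(a)].

**Lemma 1.** *Let $f\in\mathcal D$ be generic, and let $\mathcal V$ be an open set of measures meeting $\mathcal M(f)$. Every map near $f$ has periodic orbits of arbitrarily large period whose measures lie in $\mathcal V$.*

*Proof.* After a small perturbation, any periodic orbit can be replaced by a hyperbolic one with nearly the same measure. Indeed, make it nondegenerate by (P2) and apply (P1). If it is elliptic, use (P2) to make its return map conjugate to a rational rotation, and then to turn a nearby periodic orbit into a saddle.

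Let $\mathcal P(f)$ be the closure of the set of hyperbolic periodic measures. It is lower semicontinuous in $f$, so a generic $f$ is a continuity point. For such $f$, every limit of periodic measures of maps tending to $f$ lies in $\mathcal P(f)$. By (P3), $\mathcal P(f)$ contains all ergodic measures.

We show that $\mathcal P(f)$ is convex. Take distinct hyperbolic orbits $P,P'$ with $\dim W^u(P)\ge\dim W^u(P')$. By (P4) and (P5), a perturbation creates a point $x\in W^u(P)\cap W^s(P')$. We can make this intersection transverse, hence persistent. Pass to a nearby generic map and create $y\in W^u(P')\cap W^s(P)$ in the same way.

By the Hartman–Grobman theorem, there are orbit segments of length $k+O(1)$ running from near $y$, along $P$, to near $x$. As $k\to\infty$, their endpoints tend to $y$ and $x$, their measures tend to that of $P$, and their other points avoid fixed neighbourhoods of $x$ and $y$. There are similar segments from $x$, along $P'$, to $y$. Two small bumps close up a pair of such segments. The ratio of their lengths is arbitrary, which proves convexity.

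Hence $\mathcal P(f)=\mathcal M(f)$, and $\mathcal V$ contains the measure of a hyperbolic orbit. By (P4) this orbit has a persistent transverse homoclinic point. The Birkhoff–Smale theorem finishes the proof. ∎

Call $f$ **$T$-prepared** if it has an invariant set $\Omega$ with the following properties:

* $\Omega$ is the complement of finitely many open ellipses with disjoint closures, and $\Omega=\mathbb T^n$ if $n\ge3$.
* $\partial\Omega$ contains no periodic point, and periodic points outside $\Omega$ have period at most $2T$.
* The periodic points in $\Omega$ form a null set, and those of period at most $2T$ are hyperbolic.

Such maps are dense, with $\mathrm{Leb}(\Omega)$ as close to $1$ as we wish. To see this, start from (P1). Linearize near the elliptic orbits of period at most $2T$, and remove small invariant ellipses around them. Then apply the local perturbations of (P1) inside $\operatorname{int}\Omega$.

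**Proposition 2.** *For $\lambda\ge2$ and $\varepsilon>0$ there is $T$ with the following property. Let $f$ be $T$-prepared with $\|Df^{\pm1}\|\le\lambda$, and let $O$ be a periodic orbit whose period is large enough in terms of $f,\lambda,\varepsilon$. For all large $N$ there is $G\in\mathcal D$, with $d_{C^1}(f,G)<\varepsilon$, such that $P_N(O)$ is a cycle of $G_N$ attracting a proportion at least $\mathrm{Leb}(\Omega)-\varepsilon$ of $E_N$.*

*Proof of Theorem A from Proposition 2.* Let $\mathcal V$ range over a countable basis of the space of probability measures. Consider the maps $f$ such that, for some $N\ge k$ in $\mathcal N$, some cycle of $f_N$ has measure in $\mathcal V$ and attracts a proportion greater than $1-2^{-k}$ of the grid. Let $\mathcal O(\mathcal V,k)$ be the interior of this set of maps.

Let $f$ satisfy Lemma 1 and lie outside all the nowhere dense sets $\partial\mathcal O(\mathcal V,k)$. Suppose $\mathcal V$ meets $\mathcal M(f)$. Apply Proposition 2, with small $\varepsilon$, to a prepared map near $f$ and a long orbit given by Lemma 1. Compose $G$ with a tiny translation in the direction $(1,\dots,1)$. This leaves $G_N$ unchanged and removes all ties, so the discretization becomes locally constant. Thus $f$ lies in the closure of $\mathcal O(\mathcal V,k)$, and hence in $\mathcal O(\mathcal V,k)$.

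This proves the main assertion and (1). For (2), apply the Borel–Cantelli lemma to the complements of the sets $P_{N_k}^{-1}(\text{basin of }\gamma_k)$, for each $\mu$ in a countable dense subset of $\mathcal M(f)$. ∎

## 3. Three lemmas

In this section $(A_t)$ is a sequence of matrices with $|\det A_t|=1$ and $\|A_t^{\pm1}\|\le\lambda$. Let
$$\mathcal J=\{\operatorname{diag}(1,\dots,1,s,0,\dots,0):0\le s\le1\},$$
where $s$ may occupy any position. As $J$ runs through $\mathcal J$, the point $p+J(q-p)$ moves from $p$ to $q$ one coordinate at a time. Since $n\ge2$,
$$J_{nn}=0\quad\text{or}\quad J_{11}=1\qquad\text{for every }J\in\mathcal J.\tag{1}$$

The first lemma is a form of the linear lemma behind Pugh's closing lemma [Pu].

**Lemma 3.** *Given $\lambda$ and $\eta>0$, there are $H$ and a finite set $\mathcal F$ of matrices of determinant $\pm1$ with the following property. For every $(A_t)$ there are $F\in\mathcal F$ and matrices $M_0=0,M_1,\dots,M_H=I$ such that*
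$$\operatorname{dist}(M_j,\mathcal J)\le\eta,\qquad \|\Phi_jF(M_j-M_{j-1})\|\le\eta\,\omega_j .$$
*Here $\Phi_j=A_{j-1}\cdots A_0$, and $\omega_j\le1$ is the least singular value of $\Phi_jF$.*

*Proof.* We first prove a claim. Let $\mathcal B_j$ be an infinite sequence of centred ellipsoids, and fix $m$ and $\eta'>0$. Then there are a basis $e_1,\dots,e_n$ and $m$-element index sets $I_1<\dots<I_n$ such that
$$\operatorname{dist}(e_i,\mathcal B_j/\operatorname{rad}\mathcal B_j)<\eta'\qquad(j\in I_i).$$
Distance and outer radius are measured in the norm that makes the basis orthonormal.

We use induction on the dimension. Along a subsequence, suitable rescalings of $\mathcal B_j$ converge to an ellipsoid spanning a subspace $W\ne0$. Choose a basis $w_1,\dots,w_k$ of $W$ in which this limit is the unit ball. Apply the induction hypothesis to the projections of the subsequence to $\mathbb R^n/W$, and lift the resulting basis to $e_1,\dots,e_{n-k}$. Put $e_{n-k+i}=tw_i$.

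As $t\to\infty$, the last $k$ coordinates of each fixed $\mathcal B_j$ tend to zero. The finitely many inequalities already obtained therefore hold in $\mathbb R^n$ for large $t$. Fix such a $t$. Now $\mathcal B_j/\operatorname{rad}\mathcal B_j$ tends to the unit ball of $W$, so late indices serve for the last $k$ vectors. This proves the claim.

Apply the claim to $\mathcal B_j=\Phi_j^{-1}(B(0,1))$. Let $F$ be the basis matrix, rescaled to have determinant $\pm1$. In these coordinates we obtain, for $j\in I_i$, vectors $v_j$ with $|v_j-e_i|<\eta'$ and $|\Phi_jFv_j|\le\omega_j$. Put
$$M'_j=\frac1m\sum_i\ \sum_{k\in I_i,\,k\le j}v_ke_i^{\mathsf T},\qquad M_j=M'_j(M'_H)^{-1},$$
where $H\ge\max I_n$. For small $\eta'$ and large $m$, the required inequalities hold strictly. They therefore hold on a neighbourhood of $(A_t)$ in the compact product space of sequences. A finite cover gives $H$ and $\mathcal F$. ∎

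**Lemma 4** (Beck–Fiala [BF]). *If the columns of a matrix $B$ have $\ell^1$-norm at most $1$, then for every real vector $x$ there is an integer vector $z$ with $|z-x|_\infty<1$ and $|B(z-x)|_\infty\le1$.*

*Proof.* Call a row active if its $\ell^1$-norm on the currently noninteger coordinates exceeds $1$. There are fewer active rows than noninteger coordinates. Move these coordinates, keeping the active rows constant, until one becomes an integer, and repeat. Once a row is inactive, its value changes by at most $1$ in total. ∎

The third lemma concerns the difference of two rounded orbits. Fix $\beta\in(0,1)$. A **chain** is a sequence $v_t\in\mathbb Z^n$ with $|v_{t+1}-A_tv_t|_\infty\le1+\beta$.

**Lemma 5.** *For every $r$ there is $k_*=k_*(n,\lambda,\beta,r)$ such that, for every $(A_t)$:*

(a) *From every $v_0$, some chain reaches $\{|v|>r\}$ within $k_*$ steps.*

(b) *Some chain $v_0,\dots,v_{k_*}$ has $v_{k_*}=0$ and $\max_t|v_t|>r$.*

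*Proof.* Let $\varphi$ be the convolution of the uniform densities on $[-\frac12,\frac12]^n$ and $[-\frac\beta2,\frac\beta2]^n$, and put $\psi=\varphi*\varphi$. The function $z\mapsto\psi(z-y)$ on $\mathbb Z^n$ is the law of the unbiased random rounding of $y+W+W'$, where $W,W'$ are independent and uniform on the smaller cube. It has mean $y$ and covariance at least $\frac{\beta^2}6I$.

Consider the Markov process with transition probabilities $\psi(v_{t+1}-A_tv_t)$. Its paths are chains. Martingale differences are orthogonal, and a matrix of determinant $\pm1$ has Frobenius norm at least $1$. Hence $\mathbb E|v_t|^2\ge t\beta^2/6$.

Fix $t\ge12r^2/\beta^2$. If $|v_0|\le r$, then $|v_t|$ is uniformly bounded, so $\mathbb P(|v_t|>r)$ is uniformly bounded below. The probability of staying in $\{|v|\le r\}$ for $k$ steps therefore tends to $0$ uniformly. Choose $k=k_*$ so that it is less than $1/\#\{v\in\mathbb Z^n:|v|\le r\}$. This gives (a).

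For (b), put $v_k=0$ and let $\mathcal L$ be the image of $\mathbb Z^{nk}$ under
$$(v_0,\dots,v_{k-1})\mapsto(v_{t+1}-A_tv_t)_{t<k}.$$
This lattice has covolume $1$. Since $\varphi$ is even, the Cauchy–Schwarz inequality gives
$$\sum_{v_0}\mathbb P_{v_0}(v_k=0)=\sum_{y\in\mathcal L}\psi^{\otimes k}(y)=\int_{\mathbb R^{nk}/\mathcal L}\Big(\sum_{y\in\mathcal L}\varphi^{\otimes k}(x+y)\Big)^2dx\ge1 .$$
Paths that stay in $\{|v|\le r\}$ contribute less than $1$ to the left side. ∎

### Order of the constants

In the proof of Proposition 2 we make the following choices, in this order.

1. Choose $\beta$ small in terms of $n,\lambda,\varepsilon$, and then $\eta$ much smaller. Take $H,\mathcal F$ from Lemma 3.
2. Consider any family of balls of radius $2\rho$ with $\rho$-separated centres. There is $k_0=k_0(n,\lambda,H)$ such that the iterates $f^j$, $|j|\le H$, of one ball meet at most $k_0$ of the balls. Put $T=2(n+1)^2((k_0+1)H+1)$.
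3. Fix the $T$-prepared map $f$.
4. Choose a large $\Lambda$, then a large $K$, then the orbit $O$.
5. Let $N\to\infty$, and put $\tau=K/N$ and $\rho=\Lambda\tau$.

The constants $C,c$, and the word **bounded**, may depend on the choices in 1–3. They never depend on $\Lambda,K,O,N$. The notation $o(1)$ refers to $N\to\infty$. Sections 4 and 5 do not involve the grid; they need only that $\tau$ is small.

## 4. Towers at scale $\rho$

We construct a small-scale version of the topological towers of [BC]. A *segment* is a finite piece of an $f$-orbit in $\Omega$. Its length is its number of points.

Let $\Pi$ be the finite set of points of $\Omega$ of period at most $2T$. Near $\Pi$, use adapted hyperbolic coordinates and put
$$\|x\|=\max(|x_s|,|x_u|),\qquad X(R)=\{\|x\|\le R\rho\}.$$
There is $\alpha<1$ with the following properties. If $|x_u|\ge|x_s|$, then the same holds at $fx$, and $\|x\|\le\alpha\|fx\|$. The symmetric statement holds for $f^{-1}$. Moreover, $|x_u|-|x_s|$ increases by at least $c\|x\|$ at each step. Looking at the middle point of a segment, we obtain
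$$\mathrm{Leb}\{x:\ x,fx,\dots,f^tx\in X(R)\}\le C(R\rho)^n\alpha^{nt/2}.\tag{2}$$

By hyperbolicity there is a bounded $R_0$ such that
$$d(f^jx,x)>10\lambda^H\rho\qquad(x\in\Omega\setminus X(R_0),\ 1\le j\le2T).$$
Call a segment *regular* if it avoids $X(R_0)$. A regular segment of length at most $2T$ visits each ball of radius $3\rho$ at most once.

Fix $C_1$ so that a ball of radius $2\rho$ meeting $X(R)$ lies in $X(R+C_1)$. Take a large bounded $R_1$, so that $\alpha(R_1+C_1)\le R_1$ and every segment of length at most $2T$ with a point outside $X(R_1)$ is regular. Put $X=X(R_1+C_1)$.

**Lemma 6.** *Let $a_b$ be $\rho$-separated points. Let $W_b\subset B(a_b,2\rho)$ be independent random sets with $\mathbb P(d(x,W_b)\le s\rho)\le Cs$ for all $x,s$. There are $\delta'>0$, independent of $\rho$, and a realization such that no segment of length $2T$ comes $\delta'\rho$-close to $n+1$ of the sets $W_b$.*

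*Proof.* Take a maximal $\delta'\lambda^{-2T}\rho$-separated set. For each of its points and each set of $n+1$ indices, consider the event that the first $2T$ points of the orbit come $2\delta'\rho$-close to all the corresponding $W_b$. Discard impossible events. Each event has probability at most $C\delta'^{\,n+1}$ and shares an index with at most $C\delta'^{-n}$ others. For small $\delta'$, the Lovász local lemma gives a realization avoiding them all. ∎

**Lemma 7.** *There is $\delta>0$ such that, for small $\rho$, there is a finite family of open **zones** $Z$, disjoint from $X(R_1)$, with the following data and properties.*

*Each zone lies in a ball $B(a,2\rho)$ and contains a **cell** $Q\subset\Omega$. It has a chart $\chi(y)=a+\tau Fy$, where $F$ and the matrices $M_j$ come from Lemma 3 applied to $A_t=Df(f^ta)$. Call $x\in Q$ **deep** if $B(x,\delta\rho)\cap\Omega\subset Q$.*

* **(Z1)** *The sets $f^j(Z)$, over all zones and $0\le j\le H$, are disjoint, and $d(Q,\mathbb T^n\setminus Z)\ge4\delta\rho$.*
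* **(Z2)** *Up to a volume-preserving $2$-bi-Lipschitz map, $\chi^{-1}(Q)$ is a box with sides in $[c\Lambda,C\Lambda]$ and side ratios at most $5$.*
* **(Z3)** *Every segment of length $T$ that avoids $X$ contains a deep point.*
* **(Z4)** *A segment of length at most $2T$ visits no zone twice, and has at most $n$ points that lie in zones but are not deep.*

*Proof.* Let $(a_b)$ be a maximal $\rho$-separated subset of $\Omega\setminus X(R_0)$. Let $U_b$ be the ball about $a_b$ with radius uniformly distributed in $(\rho,2\rho)$. Fix the radii by applying Lemma 6 to the spheres $\partial U_b$.

Colour the balls with $k_0$ colours, so that two different balls get different colours whenever an iterate $f^j$, $|j|\le H$, of one meets the other. By induction on the colour, define
$$V_b=U_b\setminus\bigcup\{f^j(V_{b'}):\ |j|\le H,\ b'\text{ of smaller colour}\}.$$
The sets $f^j(V_b)$, $0\le j\le H$, are disjoint. Every point of $\Omega\setminus X(R_0)$ has an iterate $f^j$, $|j|\le H$, in some $V_b$. Whether $x\in V_b$ depends only on which balls contain the points $f^jx$, $|j|\le k_0H$.

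Divide a regular segment of length $T/(n+1)$ into $n+1$ equal blocks. One block stays $\delta'\rho$-away from all spheres. Within $H$ steps of its middle there is therefore a point $y$ with
$$B(y,\delta_1\rho)\subset V_b\ \text{ for some }b,\qquad \delta_1=\delta'\lambda^{-k_0H}.\tag{3}$$

Near $a_b$, use the coordinates $F^{-1}(x-a_b)$. If $\partial\Omega$ meets $B(a_b,2\rho)$, follow these by a rotation and an area-preserving shear, close to the identity, that turn $\Omega$ into $\{y_2\ge0\}$. Cut $B(a_b,2\rho)$ by the walls $y_i\in\ell(\mathbb Z+t_b)$. Here $t_b$ is uniform in $[\frac14,\frac34]$, and $\ell=c\rho$ is so small that the resulting cubes have diameter less than $\delta_1\rho$ in $\mathbb T^n$. Fix the $t_b$ by a second application of Lemma 6, with constant $\delta''$.

The zones are the open cubes that lie in $V_b$, meet $\Omega$ and avoid $X(R_1)$. The cell of a zone is a slightly smaller concentric cube intersected with $\Omega$. Choose the shrinking, and then $\delta$, so that (Z1) and (Z2) hold and every point of $Z\cap\Omega$ farther than $\delta''\rho$ from the walls is deep.

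A segment of length at most $2T$ that meets a zone is regular, so its points in zones correspond to distinct indices $b$. This gives (Z4). A segment as in (Z3) contains $n+1$ points satisfying (3), with distinct indices. One of them is far from the walls of its index, and so is deep. ∎

A **strand** is a segment that starts in a cell and ends at its first return to the union of the cells. Its **marked points** are its points in zones. Its **arrivals** are its marked points other than the start. Its **class** is the pair (starting cell, ending cell). We measure a set of strands by the Lebesgue measure of their starts, and regard the nonempty classes as the edges of a directed graph on the cells.

**Lemma 8.**

(a) *A strand has at most $\nu=2n+2$ marked points, and they lie in distinct zones. Each zone meets strands of boundedly many classes, and each class meets boundedly many zones.*

(b) *For a suitable $c>0$, call a class **thick** if its measure is at least $c\rho^n$. Ignoring orientation, the thick classes connect all the cells. The endpoints of every class are joined by a path of boundedly many thick classes.*

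*Proof.* (a) Interior points of a strand are not deep. If they avoid $X$, the strand has length at most $T+1$, and (Z4) applies.

Otherwise (Z3) shows that the whole strand stays within $C\rho$ of one orbit of $\Pi$. Along it, $\|x\|$ first decreases and then increases, so the visits to $X$ form an interval of times. All but the first and last of these visits lie in $X(R_1)$, which meets no zone. Thus the marked points lie in an initial and a final piece, each of length at most $T+1$, and (Z4) gives the bound $\nu$. Between two marked points, $|x_u|-|x_s|$ increases by at least $cR_1\rho$. For large $R_1$, they therefore lie in distinct zones.

The remaining assertions of (a) follow from these two descriptions, because zones are disjoint and have volume at least $c\rho^n$.

(b) Call two cells *linked* if they are joined by a bounded path of classes of measure at least $c\rho^n$. The constants may change finitely many times during this proof. If a set of measure at least $c\rho^n$ has one bounded iterate in $Q$ and another in $Q'$, then $Q$ and $Q'$ are linked. This follows by pigeonholing the boundedly many itineraries in between.

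Let $\Omega'$ be $\Omega$ minus balls of radius $C\rho$ about $\Pi$, so large that segments of length $T$ starting in $\Omega'$ avoid $X$. For $x\in\Omega'$, let $Q(x)$ be the cell of its first deep iterate. By the preceding observation, for $x,x'\in\Omega'$ the cells $Q(x),Q(x')$ are linked if $x'$ is a bounded iterate of $x$, or if $d(x,x')\le c\rho$.

Since $n\ge2$, the set $\Omega'$ is connected, and any two of its points at distance $O(\rho)$ are joined in it by a path of length $O(\rho)$. Hence $Q(x),Q(x')$ are also linked when $d(x,x')\le C\rho$, and any two cells of this form are joined by a sequence of links.

By (2), half of any cell $Q$ reaches $\Omega'$ in bounded time. So $Q$ is linked to some $Q(x)$, where $x$ is a bounded iterate of a point of $Q$. This gives connectivity.

Finally, let $(Q,Q')$ be a class, with corresponding points $x,x'$. Both descriptions in (a) give $d(f^jx,x')\le C\rho$ for some bounded $|j|$. After moving $x$ by $O(\rho)$, we may assume that both $x$ and $f^jx$ lie in $\Omega'$. Thus $Q$ and $Q'$ are linked. ∎

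## 5. A separated periodic orbit of positive density

Let $O$ be a periodic orbit of period greater than $2T$, or the empty set. Within a zone, we measure positions in its chart $\chi$.

Give strands the weight $m=\tau^{-n}\mathrm{Leb}$. The first-return map preserves measure, and by (Z3) and (2) almost every point of $\Omega$ lies on a strand. Consequently, in the charts, starts and ends each have density $1$ on $Q$, and arrivals have density $1$ on $Z\cap\Omega$. In particular, $m$ is a circulation on the graph of classes: at each cell, inflow equals outflow.

### Step 1: selecting strands

We use the following $0$–$1$ valued *tests* on strands. The parameters $r_0$ and $L$ will depend only on $n$. The error bounds in Steps 1 and 2 do not depend on them.

* **(T1)** Bisect each cell repeatedly along its longest side, in the box coordinates of (Z2), down to unit size. For each resulting box $I$, with longest side $s(I)$, test "the start is in $I$" and "the end is in $I$".
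* **(T2)** Tile each chart by slabs of size $L\times\dots\times L\times L^{1-n}$, and also by slabs of size $L^{1-n}\times L\times\dots\times L$. For each slab, test whether the strand has a marked point of this zone in the slab.
* **(T3)** Tile each chart by cubes of side $r_0$. For each cube in $Z\cap\Omega$, test whether it contains an arrival.
* **(T4)** For each class, test membership.

Give (T1) the tolerance $B_0s(I)^{1/2}$, and the other tests the tolerance $B_0$. By Lemma 8(a) and a geometric series, we can choose $B_0=B_0(n)$ so that, for every strand, the sum of (test value)/(tolerance) is at most $1$. Put
$$\Delta_0=\lceil 2\cdot3^n\nu(4+B_0)\rceil,\qquad\kappa=2^{-2\Delta_0}.$$

We modify $m$ in two ways. First, multiply it on each thick class $e$ by $1+A/(\kappa m(e))$, where $A$ is a bounded constant chosen in Step 2. This factor is $1+O(\Lambda^{-n})$. Second, discard the strands longer than $T'$. By (2), we can choose $T'$, depending on $\Lambda$ but not on $\tau$, so that their total weight is less than $1$.

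For large $\Lambda$, these modifications change the integral of a test in (T1)–(T3) by at most $C_n$ times its tolerance. Each slab test has integral at most $4$.

Group the strands into finitely many types according to their test values. Apply Lemma 4 to the weights of the types, and choose the resulting number of distinct strands of each type. In this finite family, every test count is within its tolerance of its integral.

Say that two strands *conflict* if they have marked points in the same zone lying in equal or touching slabs of one of the two tilings. The conflict graph has degree at most $\Delta_0$. Its edges therefore split into $2\Delta_0$ matchings.

For each matching in turn, halve the family, keeping exactly one strand from each matched pair that is still present. (Compare the halving argument in [Alo].) To control the tests, apply Lemma 4 with one variable, equal to $1/2$, for each such pair and each unmatched strand. The column of a pair is the difference of its two columns. Each new test count is then within twice its tolerance of half the old count.

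We end with a conflict-free family. Every test count is within five times its tolerance of $\kappa$ times its integral.

Next, regard the points of $O$ in zones as marked, and delete the strands that conflict with $O$. We claim that at most $C_n$ deleted strands meet any one zone. Such a strand stays within $C\tau<\delta\rho$ of an arc of $O$, and so cannot continue past a deep point of $O$. For small $\tau$, all deleted strands meeting a given zone pass near the same point $o\in O$. They lie along the arc between the deep points preceding and following $o$. By (Z3) and (Z4), this arc has at most $2n+3$ marked points. Each conflicts with at most $C_n$ strands, which proves the claim.

### Step 2: exact balance

Let $\#e$ be the number of remaining strands in the class $e$. Then
$$|\#e-\kappa m(e)-A\,\mathbf 1_{e\text{ thick}}|\le C_n .$$

Start from the circulation $\kappa m$. For each class $e$ that is not thick, add $\#e-\kappa m(e)$ times the signed cycle formed by $e$ and a bounded thick path from Lemma 8(b). Each thick class is used boundedly often. By the integrality theorem for flows, we can round the result up or down on each edge to an integer circulation $\phi$.

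This circulation equals $\#e$ on classes that are not thick. On thick classes it differs from $\kappa m(e)$ by a bounded amount that does not depend on $A$. Choose $A$ so large that $0\le\#e-\phi(e)\le2A$ on thick classes, and delete $\#e-\phi(e)$ strands from each.

Make these deletions greedily, so that marked points of the strands deleted in this step are $\Lambda^{1/2}$-separated in every zone. This is possible because a thick class has at least $c\Lambda^n$ strands, while earlier deletions forbid at most $C\Lambda^{n/2}$ of them. Each zone loses boundedly many marked points. A box of side at most $\Lambda^{1/2}$ loses at most $C_n$.

Now each cell contains equally many starts and ends. For large $\Lambda$, each of these two sets, call it $P$, satisfies
$$|\#(P\cap I)-\kappa\operatorname{vol}I|\le C_ns(I)^{1/2}\tag{4}$$
for all boxes in (T1). Every thick class is still represented. If $r_0=r_0(n)$ is large, every cube in (T3) contains an arrival.

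### Step 3: joining the strands into one cycle

We use the transport scheme of [AKT]. Stop the bisection at a size $s_0(n)$ for which (4) puts between $1$ and $C_n$ points in each final box.

Start with the uniform measure of mass $\#P$ on the cell. At each bisection, apply a piecewise affine map in the bisected coordinate, so that each half carries a uniform measure with the correct mass. By (4), this moves points by at most $C_ns(I)^{3/2-n}$. Since $n\ge2$, the sum over all levels is at most $C_n$. Finally, move the mass of each final box onto its points.

Thus the ends and the starts can be coupled with displacement at most $C_n$. Birkhoff's theorem on doubly stochastic matrices gives a bijection from ends to starts with the same bound. These bijections define a permutation of the strands.

Join two strands if their ends lie in equal or adjacent final boxes of one cell. This graph has degree at most $C_n$ and connects the ends within each cell. By Lemma 8(b), it connects all the cycles of the permutation.

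Choose edges forming a spanning tree on the set of cycles. As in [Alp], composing with the corresponding transpositions, in any order, produces a single cycle. Perform them in $C_n$ rounds of disjoint transpositions. The displacement is then at most some $R=R(n)\ge r_0$, independent of $L$. We now fix
$$L=100R,\qquad c_1=L^{1-n}.$$

The **routes** of a zone are the following pairs $(p,q)$, in chart coordinates:

* an end $p$, together with the start $q$ matched to it;
* $p=q$, an interior marked point of a strand;
* $p=q$, a point of $O$.

They have these properties.

* **(R1)** $|q-p|_\infty\le R$.
* **(R2)** Distinct routes with $|p-p'|_\infty\le L/2$ satisfy $|p_n-p'_n|\ge c_1$ and $|q_1-q'_1|\ge c_1$.
* **(R3)** Every sup-norm ball of radius $R$ in $\chi^{-1}(Z\cap\Omega)$ contains the point $p$ of a route that does not come from $O$.

Property (R2) holds because there are no conflicts.

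### Step 4: realization

For each route and $0\le j\le H$, put
$$s_j=f^j\chi\big(p+M_j(q-p)\big).\tag{5}$$
Join consecutive strands by replacing the start of the second strand, and its next $H$ points, by these $s_j$. We obtain one cyclic sequence $\Gamma$. Put $S=\Gamma\cup O$. By (Z1), the set $S\cap f^j(Z)$ consists exactly of the points (5).

By (1), (R1) and (R2), two distinct routes satisfy
$$|p+J(q-p)-p'-J(q'-p')|_\infty\ge c_1\qquad(J\in\mathcal J).\tag{6}$$
On the ball containing $Z$, the derivative of $f^j\chi$ is $\tau(\Phi_jF+o(1))$. By Lemma 3 and (6), the point $s_j$ is at distance at least $c_n\omega_j\tau$ from the rest of $S$, whereas
$$d(s_j,fs_{j-1})\le C_n\eta\,\omega_j\tau .$$

Disjoint bumps therefore move every $fs_{j-1}$ to $s_j$. Let $h$ be their product and put $g=h\circ f$. Both $\Gamma$ and $O$ are periodic orbits of $g$, and
$$\|Dh-I\|\le C_n\eta,\qquad|h-\mathrm{id}|\le C_n\eta\tau.\tag{7}$$
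Moreover, $g=f$ outside the iterates $f^j$, $0\le j<H$, of the $\delta\rho$-neighbourhoods of the cells.

Every point of $S$ enters a cell within $\max(T,T')$ iterations of $g$, and there (R2) separates it from the rest of $S$. Since $\|Dg^{\pm1}\|\le2\lambda$, the set $S$ is $\theta\tau$-separated, where $\theta>0$ depends on $\Lambda$ but not on $K,O,N$.

Outside any fixed neighbourhood of $\Pi$, the entry time is at most $T$ once $\tau$ is small. There the separation is at least $\theta_0\tau$, where $\theta_0\in(0,1)$ is also independent of $\Lambda$.

*Proof of Theorem B.* Approximate $f$ by a prepared map and take $O=\emptyset$. By (Z3), the cells have total measure at least $c$. By (4), $\Gamma$ has at least $c\tau^{-n}$ points. ∎

## 6. Steering a grid orbit into $S$

Let $\hat S=P_N(S)$. Disjoint bumps of radius $\theta\tau/4$ move each $g(P_Ns)$ to $P_N(gs)$. For large $K$, composing $g$ with them gives $g_1\in\mathcal D$ with
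$$g_1P_N=P_Ng\ \text{ on }S,\qquad|g_1-g|\le C/N,\qquad\|Dg_1-Df\|\le C_n\lambda\eta .$$

A step $x\to x'$ in $E_N$ is **legal** if there is $k\in\mathcal D$, supported in $B(g_1x,\tau)$, such that
$$\|Dk-I\|\le\varepsilon/(10\lambda),\qquad P_Nk(g_1x)=x',\qquad P_Nk(s)=s\quad(s\in\hat S).$$

Throughout this section, orbits start in an arbitrary fixed compact subset of $\operatorname{int}\Omega\setminus\Pi$ and are followed for a time independent of $N$. Only the threshold for $N$ depends on the compact set.

### Two kinds of legal steps

Put $w(x)=\min(\tau,d(x,S))$. A **flight** is a sequence $x_0,x_1,\dots$ in $\mathbb T^n$ with
$$d(x_t,gx_{t-1})\le\beta w(x_t),\qquad w(x_t)\ge c\tau\qquad(t\ge1).$$
For large $K$, grid points within $C/N$ of the points of a flight form a sequence of legal steps. Indeed, a bump of radius $w(x_t)/2$ realizes the step and misses $\hat S$. Since $g$ is bi-Lipschitz and preserves $S$, a $g$-orbit of bounded length starting where $w\ge c\tau$ is a flight.

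The second kind of step uses roundoff. Fix a small $\theta_1\le\theta_0/(100\lambda)$, independent of $\Lambda$ and $K$. Put $r=\theta_1K$, and take $k_*$ from Lemma 5.

**Lemma 9.** *Let $s\in\hat S$, and let $v,v'\in\mathbb Z^n$ satisfy $0<|v|\le r$ and $|v'-Av|_\infty\le1+\beta$, where $A=Df(s)+o(1)$. Then the step $s+v/N\to g_1s+v'/N$ is legal.*

*Proof.* Use grid units centred at $g_1s$, and let $y$ be the position of $g_1(s+v/N)$. Then
$$|v|/(2\lambda)\le|y|\le2\lambda r,\qquad |v'-y|_\infty\le1+2\beta|v|.$$
Choose $y'$ with $|v'-y'|_\infty<1$ and $|y'-y|\le C_n\lambda\beta|y|$. A bump in $B(y,|y|/2)$ moves $y$ to $y'$ and fixes $0$.

Next, a bump of radius $40\lambda r$ translates both $0$ and $y'$ by $(v'-y')/2$. It meets no other point of $\hat S$. The two points now round to $0$ and $v'$. The derivatives of the two bumps differ from $I$ by at most $C_n\lambda\beta$ and $C_n/r$. ∎

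### Moves inside a tower

A point is **at a gate** if it is within $3\delta\rho$ of a cell. The **clearance** of such a point $\chi(p)$ is the minimum of $|p-p'|_\infty$ over the routes $(p',q')$ of its zone. Put $c_2=c_1/100$ and $c_3=c_2/L$.

Call a pair $(p,q)$, with $\chi(p)$ at a gate, **admissible** if $|q-p|_\infty\le8R$ and, for every route $(p',q')$, the vectors $u=p-p'$ and $u'=q-q'$ satisfy
$$|u+J(u'-u)|_\infty\ge c_3\max(|u|_\infty,|u'|_\infty)\qquad(J\in\mathcal J).\tag{8}$$
For routes with $|u|_\infty>L/4$, inequality (8) follows from $|u'-u|_\infty\le9R$. Call the other routes *near*. For a near route, it suffices to bound the left side of (8) below by $c_2$.

**Lemma 10.** *If $(p,q)$ is admissible and the clearance is at least $c$, then $x_j=f^j\chi(p+M_j(q-p))$, $0\le j\le H$, is a flight.*

*Proof.* Compare $x_j$ with a route point $s_j$. Put $e=x_j-fx_{j-1}$, $e'=s_j-fs_{j-1}$ and $U=\max(|u|,|u'|)$. Lemma 3 and (8) give
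$$d(x_j,s_j)\ge c_n\omega_j\tau U,\qquad|e-e'|\le C_n\eta\,\omega_j\tau U .$$
Points outside $f^j(Z)$ are farther than $\tau$ from $x_j$. Hence $w(x_j)\ge c\tau$.

If $w(x_j)=\tau$, the flight inequality follows from $|e|\le C_n\eta\tau$ and (7). Otherwise choose the route with $d(x_j,s_j)=w(x_j)$. Then
$$x_j-gx_{j-1}=(e-e')-\big[(h-\mathrm{id})(fx_{j-1})-(h-\mathrm{id})(fs_{j-1})\big].$$
By (7), this has norm at most $C_n\eta\,w(x_j)\le\beta w(x_j)$. ∎

Say that $u$ **dominates** $u'\ne0$ if they lie in a common closed orthant and $|u'|_\infty\le|u_i|\le8|u'|_\infty$ for every $i$.

**Lemma 11.** *The following hold at a gate.*

(a) *If $p$ has clearance at least $c_2$, there are a route $(p',q')$ and a sign $\varsigma$ such that $(p,q'+\Delta)$ is admissible whenever $c_2\le|\Delta|_\infty\le c_1/2$ and $\varsigma\Delta_n\ge0$.*

(b) *If $(p',q')$ is a route, $|u|_\infty,|u'|_\infty\le c_1/2$, and one of $u,u'$ dominates the other, then $(p'+u,q'+u')$ is admissible.*

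(c) *Suppose $p$ is the first entry of a route, and disregard that route in (8). Then the conclusion of (a) holds for any other route with $|p'-p|_\infty\le R$.*

*Proof.* (a) By (R2), at most one near route $(p^0,q^0)$ has $|p_n-p^0_n|<c_1/2$. Let $\sigma$ be the sign of $p_1-p^0_1$. Take either sign if this difference is zero or there is no such route. By (R3), choose a route with $|p'-p-5R\sigma e_1|_\infty\le R$. If the exceptional route exists, then $\sigma(q'_1-q^0_1)\ge2R$, so the chosen route is different from it. Let $\varsigma$ be the sign of $p_n-p'_n$. We check the three kinds of near route.

* *The chosen route.* While $J_{nn}=0$, the last coordinate of the difference has modulus at least $c_1/2$. Afterwards its first $n-1$ coordinates are those of $\Delta$, and the last moves to $\Delta_n$ without changing sign. The norm is always at least $|\Delta|_\infty$.
* *The exceptional route.* If $|p_1-p^0_1|\ge c_2$, the first coordinate of the difference keeps its sign and has modulus at least $c_2$ throughout. Otherwise another coordinate has modulus at least $c_2$ until the first has finished moving. From then on, the first has modulus at least $1$.
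* *Any other near route.* By (1), either the last coordinates still differ by at least $c_1/2$, or the first coordinates already differ by at least $c_1-|\Delta_1|\ge c_1/2$.

(b) For the given route, each coordinate of $u+J(u'-u)$ lies between those of $u$ and $u'$. Its sup-norm is therefore at least the smaller of their norms, which is at least one eighth of the larger. For the other routes, use (6).

(c) By (R2), there is no exceptional route. The other two checks in (a) are unchanged. ∎

A time $t$ is a **visit** of an $f$-orbit $(z_t)$ if $z_t$ is within $2\delta\rho$ of a cell. Consecutive visits are more than $H$ and at most $T$ apart. Over a bounded time, a flight stays within $C\tau$ of the $f$-orbit of its initial point. We choose $\Lambda$ so that all these distances are less than $\delta\rho$.

**Lemma 12.** *Let $x$ be at a gate with clearance $a\ge c$, and let $t>H$ be a bounded visit of its $f$-orbit. Some flight from $x$ is, at time $t$, at a gate with clearance at least $\min(2a,c_2)$.*

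*Proof.* Lemma 11 gives a cube of points $q$ for which $(\chi^{-1}x,q)$ is admissible. If $a<c_2$, part (b) gives side $7a$. Otherwise part (a) gives side $c_1/4$. Use Lemma 10, and then follow $g$ until time $t$.

In the chart at time $t$, the possible endpoints form a connected set with the same volume as this cube. The closed sup-norm balls of radius $\min(2a,c_2)$ about the route points $p'$ are disjoint, and each has smaller volume. They cannot cover this set. ∎

### Landing

Call $t_*$ a **landing time** of $(z_t)$ if there is a chain $(v_t)_{t\ge t_*}$, for matrices $A_t=Df(z_t)+o(1)$, that has $|v_{t_*}|>r$, has $|v_t|\le r$ afterwards, and reaches $0$ within $k_*$ steps. By Lemma 5(b), every interval of $k_*+1$ times contains a landing time. It remains a landing time for any orbit that is $o(1)$-close to $(z_t)$.

**Lemma 13.** *There is a bounded $T_1$ with the following property. If $t_*$ is a landing time, there are a visit $t$ with $|t-t_*|\le T_1$ and a vector $\Delta$ with $|\Delta|_\infty=c_2$ such that the following holds.*

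*Let $(p,q)$ be any route with $d(\chi(p),z_t)\le C\tau$. From each of the two points $f^H\chi(q\pm\Delta)$ there is a bounded flight, followed by at most $k_*$ steps of Lemma 9, that ends on the $g_1$-orbit of $P_N\chi(p)$.*

*Proof.* Let $t_0$ be the first visit at or after $t_*$, and let $t_1>t_2>\cdots$ be the earlier visits. Let $\Psi_i$ be the derivative of $f^{t_{i-1}-t_i}$ at $z_{t_i}$, read in the charts. It has determinant $\pm1$, and both it and its inverse have bounded norm.

For any bounded time after $t_*$, we have $cK\le|v_t|\le\theta_1K$ once $K$ is large. Let $u'_0$ be the chart vector that $D(f^H\chi)$, at the visit $t_0$, sends to $v_{t_0+H}/N$. For small $\theta_1$ we have $c\le|u'_0|_\infty<c_2$.

Given $u'_i$, consider the vectors in a fixed closed orthant containing $u'_i$ whose coordinates have moduli between $2|u'_i|_\infty$ and $7|u'_i|_\infty$. They form a cube of side $5|u'_i|_\infty$. By comparing volumes, we find a vector $u_i$ in this cube for which
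$$u'_{i+1}:=\Psi_{i+1}^{-1}u_i\quad\text{satisfies}\quad2|u'_i|_\infty\le|u'_{i+1}|_\infty\le C|u'_i|_\infty .$$
Let $i$ be the first index with $|u'_i|_\infty\ge c_2$. This index is bounded. Put
$$t=t_i,\qquad\zeta=c_2/|u'_i|_\infty\in[c,1],\qquad\Delta=\zeta u'_i .$$

Let $(s_j)$ be the $g$-orbit with $s_t=\chi(p)$. Between the top of one tower and the next visit, $g=f$ near $z_j$. Following $g$ from $f^H\chi(q\pm\Delta)$, we therefore reach the visit $t_{i-1}$ with chart position $\pm\zeta u_{i-1}+o(1)$ relative to $s_{t_{i-1}}$. This vector dominates $\pm\zeta u'_{i-1}$. By Lemmas 10 and 11(b), we can leave that tower with relative position $\pm\zeta u'_{i-1}$.

Repeating this, at time $j=t_0+H$ we reach $s_j\pm\zeta v_j/N+o(1/N)$. Continue with
$$x_j=s_j\pm\zeta_jv_j/N,\qquad\zeta_{t_0+H}=\zeta,\qquad\zeta_{j+1}=\min\big(1,(1+\beta/2)\zeta_j\big).$$
The value $\zeta_j=1$ is reached in bounded time. Meanwhile $w(x_j)=\zeta_j|v_j|/N\ge c\tau$, and
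$$N\,d(x_{j+1},gx_j)\le\zeta_j\Big(\tfrac\beta2|v_{j+1}|+2\sqrt n+C_n\lambda\eta|v_j|\Big)+o(1)\le\beta\zeta_{j+1}|v_{j+1}| .$$
So this is still a flight. Round its last point to $P_Ns_j\pm v_j/N$. Then use Lemma 9 to follow the chain $\pm v_j$ to its first zero. ∎

**Lemma 14.** *There is $H_1$, independent of $O$ and $N$, with the following property. For every compact subset of $\operatorname{int}\Omega\setminus\Pi$ and all large $N$, each grid point of that set can be led to $\hat S$ by at most $H_1$ legal steps.*

*Proof.* If the point is within $r/N$ of $\hat S$, use Lemmas 5(a) and 9. Within $k_*$ steps, either it reaches $\hat S$ and we are done, or its relative vector has norm in $(r,2\lambda r]$. We may therefore assume that $w\ge\theta_1\tau/2$.

Follow $g$ until the next visit. The clearance there is at least $c$. Boundedly many applications of Lemma 12 raise it to $c_2$. Further applications keep it at least $c_2$, at gates at most $2T$ steps apart.

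Choose a landing time $t_*$ for the $f$-orbit of the original point, late enough to leave room for these stages and for $T_1+H+1$ more steps. We can take $t_*\le2k_*+C$. Stop at the last of our gates before time $t_*-T_1-H$. The $f$-orbit of the current position is $o(1)$-close to the original orbit, so $t_*$ is a landing time for it too.

Lemma 13 supplies a visit $t$ and a vector $\Delta$. By Lemma 12, we can arrive at time $t$ with clearance at least $c_2$. Lemmas 10 and 11(a) take us to $f^H\chi(q\pm\Delta)$ for some nearby route and a suitable sign. Lemma 13 completes the path. ∎

## 7. Proof of Proposition 2

**Leading $\Gamma$ into $O$.** Apply Lemma 13 to the orbit $O$ and one of its landing times. At the resulting visit, (R3) gives a route $(p,q)$ of $\Gamma$ within distance $R$ of the route of $O$. For the passage through this tower, omit the points $s_1,\dots,s_H$ of this route from $S$ in the definitions of $w$ and of legality. The proof of Lemma 10 is unchanged.

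Lemmas 11(c), 10 and 13 now give a legal path from $P_N\chi(p)$ to $P_N(O)$. It has length at most $k_*+C$ and stays $o(1)$-close to an arc of $O$. If the period of $O$ exceeds this length, the balls supporting the steps are disjoint for large $N$. Compose $g_1$ with all the corresponding maps $k$.

Under the new discretization, $P_N(O)$ is still a cycle. Every point of $P_N(\Gamma)$, except possibly the $H$ omitted points, follows $P_N(\Gamma)$ to $P_N\chi(p)$ and then enters $P_N(O)$. The omitted points are $o(1)$-close to $O$.

**Capturing most of the grid.** A legal step differs from $f$ by at most $C\tau$. Hence there is $C_*$, independent of $N$, with the following property: two legal paths of length at most $H_1$ that start more than $C_*\tau$ apart use disjoint balls at each time.

Since $\tau=K/N$, the grid can be divided into $D$ subsets whose points are more than $C_*\tau$ apart, with $D$ independent of $N$. Choose $b$ with $(1-1/D)^b<\varepsilon/2$.

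Almost every point of $\Omega$ is aperiodic. Rokhlin's lemma and inner regularity give an arbitrarily tall tower with compact base that avoids the null invariant set $O\cup\Pi\cup\partial\Omega$ and covers almost all of $\Omega$. Enlarge its base to an open set whose closure still has these properties.

Take the tower so tall that the levels below the top $bH_1+1$ have total measure greater than $\mathrm{Leb}(\Omega)-\varepsilon/2$. For large $N$, they contain at least this proportion of $E_N$. Call these grid points *tracked*. Under the discretization of any map $O(\tau)$-close to $f$, they climb a slightly larger tower, one level at a time.

Divide the top $bH_1$ steps into $b$ blocks of length $H_1$, and treat the blocks in order. At the entrance of a block, weight each grid point by the number of tracked points that arrive there without having reached $\hat S$. One of the $D$ separated subsets carries at least a fraction $1/D$ of the weight. Lead all its points of positive weight to $\hat S$ by Lemma 14, and compose with the corresponding maps $k$.

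The supporting balls are disjoint. At equal times this follows from the choice of $C_*$, and at different times they lie in different levels of the tower. They are also disjoint from the balls used near $O$. These modifications change neither the tracked trajectories in lower levels nor the discretization on $\hat S$.

After $b$ blocks, all but a fraction $\varepsilon/2$ of the tracked points have reached $\hat S$ at a point away from $O$. They therefore enter $P_N(O)$.

The final map $G$ is $g_1$ composed with disjointly supported conservative maps, each with derivative within $\varepsilon/(10\lambda)$ of the identity. Hence $d_{C^1}(f,G)<\varepsilon$ for large $N$. This proves Proposition 2, and with it Theorem A. ∎
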